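\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout
\newtheorem{dummy}{anything}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}
\newtheorem*{rem}{Remark}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\cy}[1]{\bZ/{#1}}
\newcommand{\vv}{\, | \,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Free Actions on $S^{2p-1}\times S^{2p-1}$ without Surgery]
{Free Actions on $S^{2p-1}\times S^{2p-1}$ without Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. Hambleton and \"Unl\"u used surgery theory to show that the finite subgroups of a non-abelian extension $\Gamma$ of $S^1$ by $\cy p\times\cy p$ act freely and smoothly on $S^{2p-1}\times S^{2p-1}$. We give a short proof, by gluing two linear actions, and obtain a free action of the whole group $\Gamma$. The same construction applies to Blackburn's groups $B(k,\epsilon)$. In particular, for $p>3$ every rank two $p$-group acts freely and smoothly on a product of two equidimensional spheres.
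\end{abstract}
\maketitle

\section*{Introduction}

A finite group which acts freely on $S^n\times S^n$ has rank at most two, by results of Conner \cite{conner} and Heller \cite{heller}: it contains no subgroup $(\cy p)^3$. The converse fails for the alternating group $A_4$ (see Oliver \cite{oliver}). For groups of prime power order, one is led to the following case of a question raised in \cite{hu2}.

\begin{question}
Which rank two $p$-groups admit a free smooth action on some $S^n\times S^n$?
\end{question}

Metacyclic groups admit linear actions of this kind (see Lewis \cite[p.~538]{lewis}). For $p$ odd, the first non-metacyclic examples were found by Hambleton and \"Unl\"u \cite{hu1}, \cite{hu2}. Write $\omega=e^{2\pi i/p}$ and $[x,y]=x^{-1}y^{-1}xy$, and consider the compact Lie group
$$\Gamma=\la a,b,\lambda \vv \lambda\in S^1,\ a^p=b^p=[a,\lambda]=[b,\lambda]=1,\ [a,b]=\omega\ra\ .$$
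The main theorem of \cite{hu2} is the second assertion below. The purpose of this paper is to give a short proof.

\begin{thma}
For every odd prime $p$, the group $\Gamma$ acts freely and smoothly on $S^{2p-1}\times S^{2p-1}$. In particular, so does every finite subgroup of $\Gamma$.
\end{thma}

These subgroups include the groups $P(k)=\la a,b,e^{2\pi i/p^{k-2}}\ra$ of order $p^k$, for $k\geq 3$. The first of them is extraspecial of exponent $p$.

\smallskip
The argument in \cite{hu2}, which to our knowledge is the only earlier one for $p>3$, builds the orbit space of each finite subgroup by modified surgery. It uses the cohomology ring of $\Gamma$, the Serre, James and Adams spectral sequences, the calculation of surgery obstruction groups, and Browder's theorem on the Kervaire invariant. The proof below uses the binomial theorem and three textbook facts about vector bundles.

The closest earlier work is \cite{hu1}, where Theorem A is proved for $p=3$. There, three linear $S^5$-bundles over invariant pieces of $S^5$ are glued by explicit matrices, and the result is a product because $\pi_4(U(3))=0$. We take this plan from \cite{hu1}. The new point is to let $\Gamma$ act on the fibres by \emph{scalars}. Two pieces then suffice, and a gluing map exists for every $p$, with no matrices to find, because the sum of $p$ copies of a line bundle of order $p$ is trivial in dimensions below $2p$. The calculation behind this fact is a special case of Kambe's work on the $K$-theory of lens spaces \cite{kambe}, which is used in \cite[\S 4]{hu2} to identify a tangent bundle. We include a direct proof.

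\smallskip
For $p>3$, Blackburn \cite{blackburn} showed that a rank two $p$-group is metacyclic, or one of the groups $P(k)$, or one of the groups
$$B(k,\epsilon)=\la a,b,c\vv a^p=b^p=c^{p^{k-2}}=[b,c]=1,\ [a,c]=b,\ [a,b]=c^{\epsilon p^{k-3}}\ra,$$
where $k\geq 4$ and $\epsilon$ is prime to $p$ (we follow the notation of \cite{hu2}). The gluing works for this last family too.

\begin{thmb}
For every odd prime $p$, the groups $B(k,\epsilon)$ act freely and smoothly on $S^{2p-1}\times S^{2p-1}$.
\end{thmb}

It was conjectured in the Introduction of \cite{hu2} that, for $p>3$, the only rank two $p$-groups acting freely and smoothly on some $S^{2pr-1}\times S^{2pr-1}$ are metacyclic groups and subgroups of $\Gamma$. Theorem B disproves this (see Remark \ref{rem:conjecture}), and answers the Question for $p>3$.

\begin{corc}
Let $p>3$ be a prime. A finite $p$-group acts freely and smoothly on $S^n\times S^n$, for some $n\geq 1$, if and only if it has rank at most two.
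\end{corc}

\begin{rem}
Equivariant sphere bundles over a linear sphere are a familiar source of free actions on $S^n\times S^m$ when $m$ is allowed to differ from $n$ (see \cite{adem-smith}, \cite{adem-davis-unlu}, \cite{unlu-yalcin}). In particular, for $p>3$, Adem, Davis and \"Unl\"u \cite{adem-davis-unlu} obtained actions of $P(k)$ and $B(k,\epsilon)$ on $S^{2p-1}\times S^{4p-5}$ in this way, using Bott periodicity to trivialize the bundle, as we do.
\end{rem}

\section{An outline of the proof}

Let $S=S^{2p-1}$ be the unit sphere in $\bC^p$. We let $\Gamma$ act linearly on $S$, and lift this action to a free action on an $S$-bundle over $S$, in three steps.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item We cover $S$ by two invariant open sets $U$ and $V$, and find two characters $\alpha$ and $\beta$ of $\Gamma$ whose kernels act freely on $U$ and $V$ respectively (Section \ref{sec:rep}).
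\item We find a map $F\colon U\cap V\to U(p)$ which intertwines scalar multiplication by $\alpha$ with scalar multiplication by $\beta$ (Section \ref{sec:map}).
\item We glue $U\times S$ to $V\times S$ by $F$, and observe that the result is $S\times S$ (Section \ref{sec:glue}).
\end{enumerate}
Theorem B and Corollary C are proved in Section \ref{sec:blackburn}.

Here are the three standard facts that we need. In the first two, $Y$ is a smooth manifold of dimension at most $2p-1$, not necessarily compact, and $E$ is a complex vector bundle of rank $p$ over $Y$.
\begin{enumerate}
\renewcommand{\labelenumi}{(F\arabic{enumi})}
\item $E$ has a nowhere zero section.
\item If $E$ is stably trivial, then $E$ is trivial.
\item Every principal $U(p)$-bundle over $S^{2p-1}$ is trivial.
\end{enumerate}
Facts (F1) and (F2) hold because $S^{2p-1}$ is $(2p-2)$-connected and $U(p+m)/U(p)$ is $2p$-connected (see \cite[Chap.~9, \S 1]{husemoller}). Fact (F3) says that the stable group $\pi_{2p-2}(U(p))=\pi_{2p-2}(U(\infty))$ is zero, which is part of Bott periodicity \cite{bott}. As usual, a smooth bundle which is trivial is smoothly trivial, by smooth approximation of a section of its principal bundle.

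\section{Representations and isotropy of $\Gamma$}\label{sec:rep}

Index the standard basis $e_j$ and the coordinates $z_j$ of $\bC^p$ by $j\in\cy p$. The formulas
$$a\,e_j=e_{j-1},\qquad b\,e_j=\omega^je_j,$$
with $S^1$ acting by scalar multiplication, define a representation $\Gamma\to U(p)$, and hence an action of $\Gamma$ on $S$. Each $g\in\Gamma$ has a unique expression $g=a^rb^s\lambda$, with $r,s\in\cy p$ and $\lambda\in S^1$. We define two characters $\Gamma\to U(1)$ by
$$\alpha(g)=\omega^r,\qquad \beta(g)=\omega^s\ .$$

\begin{definition}
Let $U\subset S$ be the set of points with at least two non-zero coordinates. Let $V$ be the union of the $p$ disjoint sets
$$V_j=\{z\in S : |z_j|^2>1/2\},\qquad j\in\cy p\ .$$
\end{definition}

The sets $U$ and $V$ are open and $\Gamma$-invariant, and $S=U\cup V$.

\begin{lemma}\label{lem:isotropy}
The group $\ker\alpha$ acts freely on $U$, the group $\ker\beta$ acts freely on $V$, and $\Gamma$ acts freely on $U\cap V$.
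\end{lemma}

\begin{proof}
Suppose that $g=a^rb^s\lambda$ fixes $z\in S$. If $z\in V$, then $r=0$, since $gV_j=V_{j-r}$. If $z\in U$ and $r=0$, then $\lambda\omega^{sj}=1$ for two different values of $j$, so $s=0$. In each of the three cases we therefore have $r=s=0$. Then $\lambda z=z$, and $g=1$.
\end{proof}

\section{The construction of the gluing map}\label{sec:map}

\begin{lemma}[compare \cite{kambe}]\label{lem:line}
Let $L$ be a complex line bundle over a smooth manifold $Y$ of dimension at most $2p-1$. If $L^{\otimes p}$ is trivial, then $L^{\oplus p}$ is trivial.
\end{lemma}

\begin{proof}
We may assume that $Y$ is connected. We calculate in the Grothendieck ring of complex vector bundles over $Y$, and put $x=[L]-1$. By (F1) we have $L^{\oplus p}\cong E'\oplus\bC$ for some bundle $E'$, so $\Lambda^i(L^{\oplus p})\cong\Lambda^iE'\oplus\Lambda^{i-1}E'$. Hence the sum
$$(1-[L])^p=\sum_{i=0}^p(-1)^i\,[\Lambda^i(L^{\oplus p})]$$
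telescopes to zero, and $x^p=0$. On the other hand, $(1+x)^p=[L^{\otimes p}]=1$. Since $p$ divides $\binom pi$ for $0<i<p$, we obtain
$$0=\sum_{i=1}^{p-1}\binom pi x^i=px\,\bigl(1+x\,q(x)\bigr)$$
for an integral polynomial $q$. The last factor is a unit, because $x$ is nilpotent. Therefore $px=0$, or $[L^{\oplus p}]=p$. Every vector bundle over a manifold is a summand of a trivial bundle, so this means that $L^{\oplus p}$ is stably trivial. By (F2), it is trivial.
\end{proof}

\begin{proposition}\label{prop:map}
Let a compact Lie group $G$ act freely and smoothly on a manifold $W$ of dimension at most $2p-1$, and let $\chi\colon G\to U(1)$ be a character with $\chi^p=1$. Then there is a smooth map $F\colon W\to U(p)$ such that
$$F(gz)=\chi(g)F(z),\qquad\text{for all } g\in G,\ z\in W\ .$$
\end{proposition}

\begin{proof}
Let $G$ act on $W\times\bC$ by $g(z,u)=(gz,\chi(g)u)$. The quotient is a hermitian line bundle $L$ over the manifold $W/G$, and $L^{\otimes p}$ is trivial since $\chi^p=1$. By Lemma \ref{lem:line} and the Gram--Schmidt process, $L^{\oplus p}$ has $p$ smooth orthonormal sections. A section of $L^{\oplus p}$ is the same thing as a map $f\colon W\to\bC^p$ with $f(gz)=\chi(g)f(z)$. We take these $p$ maps as the columns of $F$.
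\end{proof}

\section{Gluing the two linear actions}\label{sec:glue}

\begin{proof}[The proof of Theorem A]
Let $\Gamma$ act on $U\times S$ and on $V\times S$ by
$$g(z,w)=(gz,\alpha(g)w)\qquad\text{and}\qquad g(z,w)=(gz,\beta(g)w),$$
respectively. An element which fixes a point of $U\times S$ lies in $\ker\alpha$, and one which fixes a point of $V\times S$ lies in $\ker\beta$. So both actions are free, by Lemma \ref{lem:isotropy}.

By the same lemma, Proposition \ref{prop:map} applies to $W=U\cap V$ and $\chi=\beta\alpha^{-1}$. It provides a smooth map $F\colon U\cap V\to U(p)$ with
\begin{equation}\label{eq:intertwine}
F(gz)\,\alpha(g)=\beta(g)\,F(z)\ .
\end{equation}
Let
$$X=(U\times S)\cup_F(V\times S)$$
be the smooth $S$-bundle over $S=U\cup V$ with transition function $F$. In other words, for $z\in U\cap V$ we identify $(z,w)\in U\times S$ with $(z,F(z)w)\in V\times S$. This identification is equivariant by \eqref{eq:intertwine}, so $\Gamma$ acts freely and smoothly on $X$. The bundle $X\to S$ has structure group $U(p)$, so it is trivial by (F3). Hence $X$ is diffeomorphic to $S^{2p-1}\times S^{2p-1}$.
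\end{proof}

\begin{remark}
The action is homologically trivial, like those in \cite{hu2}. Indeed, each $g\in\Gamma$ is a bundle map preserving the orientations of the base and of the fibres, so it acts on $H^{2p-1}(X;\bZ)=\bZ\oplus\bZ$ by a unipotent matrix. This matrix has finite order, since $g^p$ lies in the connected group $S^1$, and so it is the identity. The classes of degree $2p-1$ generate the cohomology ring.
\end{remark}

\section{The groups $B(k,\epsilon)$}\label{sec:blackburn}

We keep the matrices $a,b\in U(p)$ of Section \ref{sec:rep}. Fix $k\geq4$ and $\epsilon$ prime to $p$. Choose a root of unity $\zeta$ of order $p^{k-2}$ with $\zeta^{\epsilon p^{k-3}}=\omega$, and define $c\in U(p)$ by
$$c\,e_j=\zeta\,\omega^{j(j+1)/2}\,e_j\ .$$
Since $p$ is odd, the coefficient depends only on $j$ modulo $p$. Let $G=\la a,b,c\ra$ and $A=\la b,c\ra$ be the resulting subgroups of $U(p)$. They preserve both $U$ and $V$.

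\begin{lemma}\label{lem:blackburn}
We have $A=\la b\ra\times\la c\ra$ and $G=A\rtimes\la a\ra\cong B(k,\epsilon)$. The group $A$ acts freely on $U$, and $\la c\ra$ acts freely on $S$.
\end{lemma}

\begin{proof}
The matrix $c^p$ is the scalar $\zeta^p$, and $k\geq 4$. Hence $c$ has order $p^{k-2}$ and $c^{\epsilon p^{k-3}}=\omega$. The elements of order $p$ in $\la c\ra$ are therefore scalars, so $\la c\ra$ acts freely on $S$. Since $b$ fixes $e_0$ and commutes with $c$, we get $A=\la b\ra\times\la c\ra$. The elements of order $p$ in $A$ have the form $b^s\omega^t$, and they have no fixed points in $U$ by Lemma \ref{lem:isotropy}. So $A$ acts freely on $U$.

For an invertible diagonal matrix $d=\diag(d_j)$ we have $[a,d]=\diag(d_j/d_{j-1})$. This gives $[a,c]=b$ and $[a,b]=\omega$. Thus $G=A\rtimes\la a\ra$ has order $p^k$, and is a quotient of $B(k,\epsilon)$. The presentation shows that $b$ and $c$ generate a normal subgroup of $B(k,\epsilon)$, of order at most $p^{k-1}$ and index at most $p$. Hence $G\cong B(k,\epsilon)$.
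\end{proof}

\begin{proof}[The proof of Theorem B]
Let $\alpha'\colon G\to U(1)$ be the character with kernel $A$ and $\alpha'(a)=\omega$. Let $\beta'\colon A\to U(1)$ be the character with kernel $\la c\ra$ and $\beta'(b)=\omega$. We let $G$ act on $U\times S$, and $A$ on $V_0\times S$, by
$$g(z,w)=(gz,\alpha'(g)w)\qquad\text{and}\qquad h(z,w)=(hz,\beta'(h)w)\ .$$
Both actions are free by Lemma \ref{lem:blackburn}. The group $G$ permutes the sets $V_j$ transitively, and the stabilizer of $V_0$ is $A$. So $G\times_A(V_0\times S)$ is a unitary sphere bundle over $G\times_AV_0=V$, on which $G$ acts freely.

Proposition \ref{prop:map} gives a smooth map $F\colon U\cap V_0\to U(p)$ with $F(hz)=\beta'(h)F(z)$ for $h\in A$. Since $\alpha'$ is trivial on $A$, the formula
$$g(z,w)\longmapsto[\,g,(z,F(z)w)\,],\qquad g\in G,\ z\in U\cap V_0,\ w\in S,$$
is a well-defined $G$-equivariant unitary isomorphism between the restrictions to $U\cap V$ of the bundles $U\times S$ and $G\times_A(V_0\times S)$. Gluing by this isomorphism, we get a free smooth $G$-action on an $S$-bundle over $S$ with structure group $U(p)$. The bundle is trivial by (F3).
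\end{proof}

\begin{remark}\label{rem:conjecture}
The group $B(k,\epsilon)$ is not metacyclic, since its subgroup $\la a,b\ra$ has order $p^3$ and exponent $p$. It does not embed in $\Gamma$, since commutators in $\Gamma$ are central, whereas $b=[a,c]$ does not commute with $a$. So the conjecture in \cite{hu2} fails for every $p>3$, with $r=1$.
\end{remark}

\begin{proof}[The proof of Corollary C]
The rank condition is necessary by \cite{conner}, \cite{heller}. For the converse, a $p$-group of rank one is cyclic, as $p$ is odd. By Blackburn's classification and Theorems A and B, only metacyclic groups $H$ remain, and for these we recall the known construction. Let $N$ be a cyclic normal subgroup with $H/N$ cyclic of order $m$, and choose faithful one-dimensional characters $\varphi$ of $N$ and $\psi$ of $H/N$. Then $N$ acts freely on the unit sphere of $\Ind_N^H\varphi$, and $H/N$ acts freely on the unit sphere of $\psi^{\oplus m}$. Hence $H$ acts freely on their product $S^{2m-1}\times S^{2m-1}$.
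\end{proof}

\end{document}
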